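# Low SNR Capacity of Fading Channels with Peak and Average Power Constraints: Beyond the Quadratic Term

Claude

*Autonomous unpublished manuscript*

### Abstract

Noncoherent Rayleigh fading with correlation in time is studied at peak SNR $\rho$ and a fixed peak to average ratio. The coefficient of $\rho^2$ in the capacity is known whenever the fading autocorrelation is square summable. Under the same hypothesis, the coefficient of $\rho^3$ is found here in closed form. It contains a square root term, which comes from on-off blocks with length of order $1/\rho$. For fading with long memory the coefficient can be $-\infty$. The true order of the correction and its constant are then identified under a regular variation condition.

With a peak constraint alone, i.i.d. constant amplitude signaling is known to attain the quadratic term if the channel has enough memory. For absolutely summable autocorrelations, it is shown to achieve capacity exactly at all sufficiently small SNR.

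## I. INTRODUCTION

The subject of this paper is a discrete-time Rayleigh flat-fading channel whose fading is stationary and unknown at both ends. The input has peak power $\rho$ and average power at most $\rho/\beta$. The question is how the capacity $C(\rho,\beta)$ behaves as $\rho\to0$.

Sethuraman and Hajek [1] found $\lim C(\rho,\beta)/\rho^2$, together with an explicit upper bound $U(\rho,\beta)$ having the same limit. Lapidoth and Wang [2] obtained the case $\beta=1$. Their joint paper [3] extends the result to classes of MIMO and delay spread channels, and Zhang and Laneman [4] give the quadratic term for phase-shift keying. For the present channel, these works determine the capacity up to $o(\rho^2)$. No sharper expansion for correlated fading appears to be available.

The main result here is the next term. Both bounds of [1–3] have to be changed to reach it. The converses discard the dependence between output symbols, and this dependence contributes at order $\rho^3$. The lower bounds fix an on-off block length before $\rho\to0$, whereas the length must grow as $\rho$ falls. Short blocks waste fading memory, while long blocks make the output energy predictable. The tradeoff leads to a variational problem over subadditive functions, which is solved exactly. In particular, $U$ is not tight at third order if the channel has memory and on-off signaling is needed.

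Section II gives the model and a lower bound, and Section III gives a new upper bound. The expansion of capacity is derived in Section IV. Section V treats the peak constraint alone, and Section VI lists open questions. The longer proofs are in the appendices.

## II. PRELIMINARIES

The channel is
$$Y_k=\sqrt\rho\,Z_kH_k+W_k,\qquad |Z_k|\le1,\qquad E|Z_k|^2\le1/\beta, \tag{1}$$
where $\beta\ge1$ and $Z,H,W$ are independent. The noise $W$ is i.i.d. proper complex normal (PCN) with unit variance. The fading $H$ is stationary, zero mean and PCN, with autocorrelation $R$, $R(0)=1$, and spectral density $S$. The capacity, in nats, is $C(\rho,\beta)=\lim_n\frac1n\sup I(Z_1^n;Y_1^n)$.

Write $\langle\cdot\rangle$ for the average over $\omega\in[0,2\pi]$, and let
$$w_k=|R(k)|^2,\qquad \lambda=\sum_{k\in\mathbb Z}w_k=\langle S^2\rangle,\qquad \nu=\langle S^3\rangle,\qquad I(\rho)=\langle\log(1+\rho S)\rangle .$$
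As in [1], $\lambda<\infty$ is assumed throughout. Put
$$a=\min\Big(\frac1\beta,\frac\lambda2\Big),\qquad s=a(1-a),\qquad f(\beta)=\frac{\lambda a-a^2}{2},$$
$$u(\theta)=\log(1+\rho\theta)-\theta I(\rho),\qquad U(\rho,\beta)=\max_{0\le\theta\le1/\beta}u(\theta).$$
The maximizer is denoted by $\theta_\rho$. Propositions 3.1 and 4.1 of [1] state that
$$C(\rho,\beta)\le U(\rho,\beta),\qquad \lim_{\rho\to0}C(\rho,\beta)/\rho^2=f(\beta). \tag{2}$$

Let $d=\gcd\{k\ge1:w_k>0\}$, with $d=1$ for memoryless fading, and define
$$M(x)=\sum_{1\le k\le x}k\,w_{dk},\qquad M_\infty=\lim_{x\to\infty}M(x). \tag{3}$$
If $d>1$, the channel consists of $d$ independent interleaved channels with autocorrelation $R(dk)$. Each has the same $C,I,\lambda,\nu$ and $M$ as the original. So $d=1$ is assumed in all proofs. The symbol "const" denotes a constant that does not depend on $\rho$, the input or any block length.

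Let $V_i=|Z_i|^2$, let $R_n$ be the covariance matrix of $H_1^n$, and let $K_z=\operatorname{diag}(z)R_n\operatorname{diag}(z)^\dagger$. Then
$$I(Z_1^n;Y_1^n)=h(Y_1^n)-n\log\pi e-E[J_n(V)],\qquad J_n(v)=\log\det(\mathsf I+\rho K_z), \tag{4}$$
where $J_n$ depends on $z$ only through $v_i=|z_i|^2$.

For a stationary input and $k\ne0$, define
$$\theta=E[V_0],\qquad \delta_k=E[V_0(1-V_k)],\qquad c_k=\operatorname{Cov}(V_0,V_k)=\theta(1-\theta)-\delta_k,$$
and set $\delta_0=0$. The sequence $\delta$ is nonnegative and even. It is also subadditive, $\delta_{j+k}\le\delta_j+\delta_k$, because $x(1-z)\le x(1-y)+y(1-z)$ on $[0,1]^3$.

The capacity is the supremum of $\mathcal I(Z)=\limsup_n\frac1nI(Z_1^n;Y_1^n)$ over stationary inputs satisfying (1). To see this, repeat any input of length $N$ independently and apply a uniform random shift. Mutual information is superadditive over independent inputs and concave in the input law, so the resulting rate is at least $\frac1NI(Z_1^N;Y_1^N)$.

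The following lower bound allows the frame length $N$ to grow as $\rho\to0$. Let $\Psi(x)=\sum_{k\ge1}w_k\min(1,k/x)$.

*Lemma 2.1:* Let $V$ be stationary and $\{0,1\}$-valued, with $\theta\le1/\beta$. If $\tau=\rho\sqrt{\lambda N}\le1/48$, then
$$C(\rho,\beta)\ge u(\theta)-\rho^2\sum_{k\ge1}w_k\delta_k-\frac{\rho^4}{2}\sum_{k=1}^{N-1}c_k^2-\rho^2\Psi(N)-\text{const}\cdot\rho^4(1+N\sqrt\tau). \tag{5}$$

See Appendix I for the proof.

## III. UPPER BOUND

Let $G_t(k)$ be the $k$th Fourier coefficient of $S/(1+tS)$, and put
$$w_k(\rho)=\frac2{\rho^2}\int_0^\rho t\,|G_t(k)|^2\,dt .$$
By dominated convergence, $w_k(\rho)\to w_k$ for each $k$.

*Proposition 3.1:* Fix $\epsilon\in(0,1)$ and let $m=\lfloor\rho^{\epsilon-2}\rfloor$. As $\rho\to0$, uniformly over stationary inputs satisfying (1),
$$\mathcal I(Z)\le u(\theta)-\rho^2\sum_{k\ge1}w_k(\rho)\delta_k-(1-o(1))\frac{\rho^4}{2}\sum_{k=1}^m(c_k)_+^2+O(\rho^5). \tag{6}$$

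*Proof:* The two terms of (4) are bounded by the following lemmas, which are proved in Appendix II.

*Lemma 3.1:* For every $\rho>0$ and $v\in[0,1]^n$,
$$J_n(v)\ge I(\rho)\sum_iv_i+\frac{\rho^2}{2}\sum_{i,j=1}^nw_{i-j}(\rho)\,v_i(1-v_j).$$

*Lemma 3.2:* In the setting of the proposition,
$$h(Y_0|Y_{-m}^{-1})\le\log\big(\pi e(1+\rho\theta)\big)-(1-o(1))\frac{\rho^4}{2}\sum_{k=1}^m(c_k)_+^2+O(\rho^5).$$

Lemma 3.1 gives $\liminf_n\frac1nE[J_n(V)]\ge\theta I(\rho)+\rho^2\sum_{k\ge1}w_k(\rho)\delta_k$. The entropy rate of $Y$ is at most $h(Y_0|Y_{-m}^{-1})$. Substitution in (4) yields (6). ∎

## IV. CAPACITY ASYMPTOTE BEYOND THE QUADRATIC TERM

*Proposition 4.1:* For every $\beta\ge1$ and every fading process with $\lambda<\infty$,
$$\boxed{\;\lim_{\rho\to0}\frac{C(\rho,\beta)-f(\beta)\rho^2}{\rho^3}=\frac{a^3-a\nu}{3}-\sqrt{\frac23\,M_\infty\,a^3(1-a)^3}\;} \tag{7}$$
The limit is taken in $[-\infty,\infty)$, and the square root is read as zero when $a=1$.

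The next result also covers cases in which (7) is infinite. Its hypothesis is that $M$ is not identically zero and that, for some $\alpha\in(0,1]$,
$$\lim_{x\to\infty}M(tx)/M(x)=t^{1-\alpha}\quad\text{for all }t>0. \tag{8}$$
This holds with $\alpha=1$ whenever $0<M_\infty<\infty$.

*Proposition 4.2:* Assume $a<1$ and (8). Let $L=L(\rho)$ be the largest solution of $s\rho^2L^2=M(L)$. Then
$$U(\rho,\beta)-C(\rho,\beta)\sim\kappa_\alpha s^2\rho^4L,\qquad \kappa_\alpha=\frac{(1+\alpha)^2(4+2\alpha)^{1/(1+\alpha)}}{4\alpha(1+2\alpha)}. \tag{9}$$
If $M_\infty=\infty$, then $U(\rho,\beta)$ may be replaced in (9) by $f(\beta)\rho^2$.

Note that $\kappa_1=\sqrt{2/3}$. Three examples follow.

- *Gauss-Markov fading.* If $R(k)=q^{|k|/2}$ with $0<q<1$, then (7) holds with $\lambda=\frac{1+q}{1-q}$, $\nu=\frac{1+4q+q^2}{(1-q)^2}$ and $M_\infty=\frac q{(1-q)^2}$.
- *Flat Doppler spectrum.* If $R(k)=\frac{\sin\Omega k}{\Omega k}$ with $0<\Omega<\pi$, then $M(x)\sim\frac{\log x}{2\Omega^2}$. For $a<1$,
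$$f(\beta)\rho^2-C(\rho,\beta)\sim\frac{s^{3/2}}{\sqrt3\,\Omega}\,\rho^3\sqrt{\log(1/\rho)}.$$
- *Power law memory.* If $w_k\sim bk^{-1-\alpha}$ with $0<\alpha<1$, and $a<1$, then
$$f(\beta)\rho^2-C(\rho,\beta)\sim\kappa_\alpha s^2\Big(\frac b{(1-\alpha)s}\Big)^{\frac1{1+\alpha}}\rho^{2+\frac{2\alpha}{1+\alpha}}.$$

The proofs use four lemmas. The first two are proved in Appendix III.

*Lemma 4.1:* (i) $u(\theta)/\rho^2\to(\lambda\theta-\theta^2)/2$ uniformly on $[0,1]$, and $\theta_\rho\to a$. Both $(U-f(\beta)\rho^2)/\rho^3$ and $(u(a)-f(\beta)\rho^2)/\rho^3$ tend to $(a^3-a\nu)/3$.

(ii) Under (8), $\langle S^{2+2\alpha}\rangle<\infty$ and $U=f(\beta)\rho^2+O(\rho^{\min(3,2+2\alpha)})$.

*Lemma 4.2:* $C(\rho,1)\ge u(1)-O(\rho^4)$.

The other two, proved in Appendix IV, concern the functional
$$F_{L,m}(\gamma)=\frac L{M(L)}\sum_{k\ge1}w_k\gamma_k+\frac1{2L}\sum_{k=1}^m(1-\gamma_k)_+^2 .$$

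*Lemma 4.3:* Let $(w_k)_{k\ge1}$ be any nonnegative sequence with $d=1$ that satisfies (8). Let $L\to\infty$ and $m/L\to\infty$. Then $\liminf F_{L,m}(\gamma)\ge\kappa_\alpha$ for any nonnegative, even, subadditive sequences $\gamma=\gamma^{(L)}$ with $\gamma_0=0$.

*Lemma 4.4:* Under (8), there are sequences $\gamma=\gamma^{(L)}$ with values in $[0,1]$ such that $\limsup_{L\to\infty}F_{L,\infty}(\gamma)\le\kappa_\alpha$. Moreover, for every $\theta\in[0,1]$, some stationary $\{0,1\}$-valued process has mean $\theta$ and $\delta_k=\theta(1-\theta)\gamma_k$.

*Proof of Proposition 4.2:* By (8), $M(x)=x^{1-\alpha+o(1)}$. Hence
$$L=\rho^{-\frac2{1+\alpha}+o(1)},\qquad \rho^4L=\rho^{2+\frac{2\alpha}{1+\alpha}+o(1)}. \tag{10}$$
In particular, $L\to\infty$ and $\rho^2L\to0$.

For achievability, fix $b>1$. Apply Lemma 2.1 to the process of Lemma 4.4, with $\theta=\theta_\rho$ and $N=\lceil bL\rceil$. Since $\tau\to0$, the last term of (5) is $o(\rho^4L)$. By Karamata's theorem [5],
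$$\Psi(x)=\int_x^\infty\frac{M(y)}{y^2}\,dy\sim\frac{M(x)}{\alpha x}. \tag{11}$$
Using $M(L)=s\rho^2L^2$ and $\theta_\rho\to a$ in (5),
$$U-C\le s^2\rho^4L\Big(\kappa_\alpha+\frac{b^{-\alpha}}{\alpha s}+o(1)\Big).$$
Letting $b\to\infty$ gives one half of (9).

For the converse, choose for each $\rho$ a stationary input with $\mathcal I(Z)\ge C-\rho^5$. Apply (6) with $\epsilon=\alpha/2$, so that $m/L\to\infty$. Since $C\le u(\theta)+O(\rho^5)$, (2) and Lemma 4.1(i) force $\theta\to a$.

For $t\le\rho$, $|S/(1+tS)-S|\le S(\rho S)^\alpha$. Parseval's identity and Lemma 4.1(ii) then give $\sum_k|G_t(k)-R(k)|^2=O(\rho^{2\alpha})$. Fix $\eta\in(0,1)$. From $|x|^2\ge(1-\eta)|y|^2-|x-y|^2/\eta$ and $\delta_k\le1$,
$$\sum_{k\ge1}w_k(\rho)\delta_k\ge(1-\eta)\sum_{k\ge1}w_k\delta_k-O(\rho^{2\alpha}).$$
With $\gamma_k=\delta_k/(\theta(1-\theta))$, (6) now yields
$$U-C\ge(1-\eta-o(1))\,s^2\rho^4L\,F_{L,m}(\gamma)-O(\rho^{2+2\alpha}).$$
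The error term is $o(\rho^4L)$ by (10). Applying Lemma 4.3 and letting $\eta\to0$ proves (9).

If $M_\infty=\infty$, then $\rho L\to\infty$. So $U-f(\beta)\rho^2=o(\rho^4L)$ by Lemma 4.1(ii) and (10). ∎

*Proof of Proposition 4.1:* If $a=1$, then $\beta=1$, and (7) follows from (2) and Lemmas 4.1(i) and 4.2. Let $a<1$. By Lemma 4.1(i), it suffices to show that
$$(U-C)/\rho^3\to\sqrt{2M_\infty s^3/3}. \tag{12}$$
If $M_\infty=0$, Lemma 2.1 with $N=1$ and $\theta=\theta_\rho$ gives $U-C=O(\rho^4)$. If $0<M_\infty<\infty$, then (12) is (9) with $\alpha=1$ and $L\sim\sqrt{M_\infty/s}\,/\rho$.

If $M_\infty=\infty$, take $k_0$ large enough that $\{1\le k\le k_0:w_k>0\}$ has gcd one. Repeat the converse above, keeping only the terms $k\le k_0$ in the first sum of (6). For these terms, $w_k(\rho)\ge(1-o(1))w_k$, so Lemma 4.1(ii) is not needed. Lemma 4.3 for the truncated sequence, with $\alpha=1$ and $L=\sqrt{M(k_0)/s}\,/\rho$, gives
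$$\liminf_{\rho\to0}(U-C)/\rho^3\ge\sqrt{2M(k_0)s^3/3}.$$
Now let $k_0\to\infty$. ∎

## V. CHANNELS WITH ONLY A PEAK CONSTRAINT

For $\beta=1$, i.i.d. inputs that are uniform on the unit circle attain $f(1)$ if and only if $\lambda\ge2$ [3]. Away from the boundary case, more is true.

*Proposition 5.1:* Suppose $\lambda>2$ and $\sum_k|R(k)|<\infty$. There is a $\rho_0>0$ such that, for all $\rho\le\rho_0$, the information rate of i.i.d. inputs uniform on the unit circle equals $C(\rho,1)$.

*Proof:* The duality bound (see [6]) is used. Let $Q$ be the output density of this input over $n$ symbols, and let $P_z$ be the output density given $z$. By phase symmetry, $D(P_z\|Q)$ is a function $D(v)$ of $v$ alone, so take $z_i=\sqrt{v_i}$. Every input satisfies $I(Z_1^n;Y_1^n)\le\max_vD(v)$, and the proposed input achieves $D(\mathbf 1)$.

Let $B=(1+\rho)^{-1}\mathsf I-(\mathsf I+\rho R_n)^{-1}$ and $\psi(y)=\log E[\exp(y^\dagger\Phi B\Phi^\dagger y)]$, where $\Phi$ is diagonal with i.i.d. entries uniform on the unit circle. Then $Q(y)$ is proportional to $\exp(\psi(y)-\|y\|^2/(1+\rho))$. Up to a term free of $v$,
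$$D(v)=\frac\rho{1+\rho}\sum_iv_i-J_n(v)-E_v[\psi(Y)]. \tag{13}$$

The matrix $R_n-\mathsf I$ has zero diagonal and bounded absolute row sums. Expanding $B$ in its powers gives $|B_{ii}|=O(\rho^2)$ and $\sum_j|B_{ij}|=O(\rho)$, uniformly in $i$ and $n$.

Let $\psi_i(y)=\psi(y)-\psi(y)|_{y_i=0}$. Averaging first over $\Phi_{ii}$, and using the Bessel function bounds $1\le I_0(2x)\le e^{x^2}$, gives
$$|\psi_i(y)|\le|y_i|^2\Big(|B_{ii}|+\Big(\sum_{j\ne i}|B_{ij}||y_j|\Big)^2\Big).$$
Thus $E_v[\psi_i(Y)^2]=O(\rho^4)$, uniformly in $v$, $i$ and $n$.

Now raise one coordinate $v_i$ to $1$, and let $p,p'$ be the output densities before and after. Both covariances are at least $\mathsf I$, and they differ by at most $\sqrt{2\lambda}\,\rho(1-v_i)$ in Frobenius norm. Hence
$$\int(\sqrt p-\sqrt{p'})^2\le D(p\|p')\le2\lambda\rho^2(1-v_i)^2 .$$
The law of $(Y_j)_{j\ne i}$ is unchanged, so $E[\psi]$ changes by $\int\psi_i\,(p'-p)$. By the Cauchy-Schwarz inequality, this is $O(\rho^3)(1-v_i)$.

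Raise the coordinates one at a time, and use $J_n(v)\ge I(\rho)\sum_iv_i$ from Lemma 3.1. Then (13) gives
$$D(v)-D(\mathbf 1)\le J_n(\mathbf 1)-nI(\rho)-\Big(\frac\rho{1+\rho}-I(\rho)-O(\rho^3)\Big)\sum_i(1-v_i).$$
The factor in parentheses equals $(\lambda/2-1)\rho^2+o(\rho^2)$. It is positive for $\rho\le\rho_0$, with $\rho_0$ independent of $n$. By Szegő's theorem, $J_n(\mathbf 1)/n\to I(\rho)$. Dividing by $n$ completes the proof. ∎

## VI. FUTURE DIRECTIONS

When $M_\infty=\infty$ and (8) fails, the exact size of the correction is not determined here. Channels with $\lambda=\infty$, such as Clarke's model, are not treated. It would also be useful to find the largest $\rho_0$ in Proposition 5.1, to settle exact optimality at $\lambda=2$, and to extend (7) to the MIMO channels of [3].

## APPENDIX I: PROOF OF LEMMA 2.1

Give $Z_1^N$ the amplitudes $V_i$ and i.i.d. uniform phases independent of $V$. By Section II, $C\ge\frac1NI(Z_1^N;Y_1^N)$. Let $\Lambda$ be the density of $Y_1^N$ relative to $P_0=\mathcal{CN}(0,(1+\rho\theta)\mathsf I)$. By (4),
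$$I(Z_1^N;Y_1^N)=N\log(1+\rho\theta)-E[J_N(V)]-E_0[\Lambda\log\Lambda]. \tag{14}$$

*The determinant.* The function $\varphi(x)=\log(1+x)-x+x^2/2$ is convex on $[0,\infty)$. Let $e_l$ be orthonormal eigenvectors of $R_N$ restricted to $\{i:v_i=1\}$, with Fourier transforms $\hat e_l$. The eigenvalues are $\langle S|\hat e_l|^2\rangle$. Also $\langle|\hat e_l|^2\rangle=1$ and $\sum_l|\hat e_l(\omega)|^2=\sum_iv_i$. Jensen's inequality therefore gives
$$\operatorname{Tr}\varphi(\rho K_z)\le\langle\varphi(\rho S)\rangle\sum_iv_i .$$
Further,
$$\frac1NE[\operatorname{Tr}K_Z^2]=\theta+2\sum_{k\ge1}\Big(1-\frac kN\Big)_+w_k(\theta-\delta_k)\ge\lambda\theta-2\sum_{k\ge1}w_k\delta_k-2\Psi(N).$$
Since $I(\rho)=\rho-\lambda\rho^2/2+\langle\varphi(\rho S)\rangle$, it follows that
$$\frac1NE[J_N(V)]\le\theta I(\rho)+\rho^2\sum_{k\ge1}w_k\delta_k+\rho^2\Psi(N). \tag{15}$$

*The second moment of $\Lambda$.* Let $A=\frac\rho{1+\rho\theta}(K_Z-\theta\mathsf I)$, and let $A'$ be an independent copy. Then $E[A]=0$ and $\|A\|_F\le\tau$. A Gaussian integral gives
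$$E_0[\Lambda^2]=E[\det(\mathsf I-AA')^{-1}]=E[e^{X_1+X_2}],$$
where $X_1=\operatorname{Tr}(AA')$ and $X_2=\sum_{j\ge2}\operatorname{Tr}((AA')^j)/j$ are real. They satisfy $|X_1|\le\tau^2$ and $|X_2|\le\|AA'\|_F^2\le\tau^4$.

Because the phases are uniform, $E[A^2]$ is diagonal, with entries at most $\lambda\rho^2$. So
$$E|X_2|\le\operatorname{Tr}\big((E[A^2])^2\big)\le\lambda^2\rho^4N.$$
Likewise, $E[A_{ij}\overline{A_{kl}}]$ vanishes unless $i=j$ and $k=l$, or $(i,j)=(k,l)$. So
$$E[X_1^2]=\sum_{i,j,k,l}\big|E[A_{ij}\overline{A_{kl}}]\big|^2\le\rho^4N\Big(2\sum_{k=1}^{N-1}c_k^2+\lambda\Big).$$
Expanding the exponential and using $E[X_1]=0$,
$$E_0[(\Lambda-1)^2]\le\rho^4N\sum_{k=1}^{N-1}c_k^2+\text{const}\cdot(\rho^4N+\tau^6)=O(\tau^4). \tag{16}$$

*The sixth moment.* Write $\Lambda=E[\Lambda_Z]$, where $\Lambda_z$ is the likelihood ratio given $z$. Let $\mu_i$ be the eigenvalues of $A$, and let $b_i=\mu_i/(1+\mu_i)$, so that $\sum_ib_i^2\le4\tau^2$. Under $P_0$,
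$$X:=\log\Lambda_z=\sum_ib_i(\zeta_i-1)+\sum_i\big(b_i+\log(1-b_i)\big),$$
where the $\zeta_i$ are i.i.d. unit exponentials. The second sum is at most $4\tau^2$ in absolute value. Since $E[e^{x(\zeta_i-1)}]\le e^{x^2}$ for $|x|\le1/2$, $E_0[e^{|X|/(4\tau)}]$ is bounded. For $\tau\le1/48$,
$$|e^X-1|^6\le X^6e^{6|X|}\le\text{const}\cdot\tau^6e^{|X|/(4\tau)} .$$
Thus $\|\Lambda_z-1\|_6=O(\tau)$ uniformly in $z$, and $\|\Lambda-1\|_6=O(\tau)$ by convexity.

Hölder's inequality and (16) now give
$$E_0|\Lambda-1|^3\le\|\Lambda-1\|_2^{3/2}\|\Lambda-1\|_6^{3/2}=O(\tau^{9/2}).$$
For $x\ge0$, $x\log x\le(x-1)+\frac12(x-1)^2+\frac12|x-1|^3$. Therefore
$$\frac1NE_0[\Lambda\log\Lambda]\le\frac{\rho^4}2\sum_{k=1}^{N-1}c_k^2+\text{const}\cdot\rho^4(1+N\sqrt\tau).$$
Together with (14) and (15), this proves (5). ∎

## APPENDIX II: PROOFS OF LEMMAS 3.1 AND 3.2

*Proof of Lemma 3.1:* First let $S$ be bounded. Regard $R$ and $G_t=(\mathsf I+tR)^{-1}R$ as convolution operators on $\ell^2(\mathbb Z)$. Let $\mathsf V$ be multiplication by $v$, extended by zero, and let $\bar{\mathsf V}=\mathsf I-\mathsf V$. Then
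$$J_n(v)=\int_0^\rho\operatorname{Tr}\big[(\mathsf I+tR\mathsf V)^{-1}R\,\mathsf V\big]dt .$$
Since $\mathsf I+tR\mathsf V=(\mathsf I+tR)(\mathsf I-tG_t\bar{\mathsf V})$ and $\|tG_t\|<1$,
$$(\mathsf I+tR\mathsf V)^{-1}R=\sum_{j\ge0}G_t^{1/2}\big(tG_t^{1/2}\bar{\mathsf V}G_t^{1/2}\big)^jG_t^{1/2}\succeq G_t+tG_t\bar{\mathsf V}G_t .$$
The integrand is thus at least
$$G_t(0)\sum_iv_i+t\sum_{i,j=1}^n|G_t(i-j)|^2v_i(1-v_j).$$
Integrating, with $\int_0^\rho G_t(0)dt=I(\rho)$, gives the lemma. The normalization $R(0)=1$ was not used. For unbounded $S$, apply the result to $\min(S,b)$ and let $b\to\infty$. ∎

*Proof of Lemma 3.2:* Let $\tilde\rho=\rho/(1+\rho\theta)$ and $\xi_k=|Y_k|^2/(1+\rho\theta)-1$. The output is PCN given the input. Hence $E[\xi_0]=0$, $E[\xi_0^2]\le1+2\rho^2$, and every moment of $\xi_0$ is bounded uniformly for $\rho\le1$. For $k\ge1$,
$$b_k:=E[\xi_0\xi_{-k}]=\tilde\rho^2\big(c_k+w_kE[V_0V_k]\big).$$
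Thus $|b_k|\le2\rho^2$ and $b_k^2\ge\tilde\rho^4(c_k)_+^2$.

Put $B=\sum_{k=1}^mb_k\xi_{-k}$ and $\sigma=\sum_{k=1}^mb_k^2$. Then $E[B\xi_0]=\sigma$. Bounding the row sums of the covariance matrix of $\xi$ gives $E[B^2]\le(1+2\rho^2m)\sigma$. Also $\|B\|_j=O(\rho^\epsilon)$ for each fixed $j$.

Let $\eta=\rho^{\epsilon/2}$ and $\tilde B=B\,1_{\{|B|\le\eta\}}$. For a fixed $j\ge10/\epsilon$,
$$E|(B-\tilde B)\xi_0|\le\eta^{-j}E\big[|B|^{j+1}|\xi_0|\big]=O(\rho^5).$$
The conditional entropy is at most the cross entropy with a PCN density of variance $(1+\rho\theta)/(1-\tilde B)$. Therefore
$$\begin{aligned}h(Y_0|Y_{-m}^{-1})-\log\big(\pi e(1+\rho\theta)\big)&\le E[-\log(1-\tilde B)-\tilde B]-E[\tilde B\xi_0]\\&\le\Big(\frac{1+2\rho^\epsilon}{2(1-\eta)}-1\Big)\sigma+O(\rho^5).\end{aligned}$$
The factor multiplying $\sigma$ tends to $-1/2$, and the lemma follows. ∎

## APPENDIX III: PROOFS OF LEMMAS 4.1 AND 4.2

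*Proof of Lemma 4.1:* With $\varphi$ as in Appendix I,
$$u(\theta)=\frac{\rho^2}2(\lambda\theta-\theta^2)+\varphi(\rho\theta)-\theta\langle\varphi(\rho S)\rangle,\qquad0\le\varphi(x)\le\min(x^2,x^3). \tag{17}$$
Dominated convergence gives $\langle\varphi(\rho S)\rangle=o(\rho^2)$. This proves the uniform limit, and hence $\theta_\rho\to a$. Since $\varphi(x)/x^3=\int_0^1\frac{t^2}{1+xt}dt$, monotone convergence gives $\langle\varphi(\rho S)\rangle/\rho^3\to\nu/3$. Part (i) now follows from (17), $a>0$, and
$$u(a)\le U\le f(\beta)\rho^2+\varphi(\rho\theta_\rho)-\theta_\rho\langle\varphi(\rho S)\rangle .$$

For (ii), let $p=2+2\alpha$, with conjugate exponent $p'$. The sum of $w_k$ over $2^j\le k<2^{j+1}$ is at most $2^{-j}M(2^{j+1})=2^{-j(\alpha-o(1))}$. By Hölder's inequality, the $\ell^{p'}$ norm of $R$ on this range is at most $2^{j(1/2-1/p-\alpha/2+o(1))}$. These norms are summable, since $\frac12-\frac1p=\frac\alpha{2+2\alpha}<\frac\alpha2$. The Hausdorff-Young inequality gives $\langle S^p\rangle<\infty$. Finally, use $\varphi(x)\le x^{\min(3,p)}$ in (17). ∎

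*Proof of Lemma 4.2:* This is the prediction bound of [4] and [1, (24)], with its error term made explicit. Take $Z$ i.i.d. uniform on the unit circle. Then
$$I(Z_1^n;Y_1^n)\ge\sum_iI(Z_i;Y_i|Z_1^{i-1},Y_1^{i-1}).$$
Given the past, the $i$th channel is a Gaussian channel with known gain. Its SNR $y$ is exponentially distributed, and by the Szegő-Kolmogorov prediction formula its mean tends to $x=e^{u(1)}-1$.

At SNR $y$ with unit noise, the mutual information is $y$ minus the divergence of the output from $\mathcal{CN}(0,1)$. That divergence is at most the logarithm of the second moment of the likelihood ratio, which is $\log I_0(2y)\le y^2$. So $C(\rho,1)\ge x-2x^2$, where $u(1)\le x=O(\rho^2)$. ∎

## APPENDIX IV: PROOFS OF LEMMAS 4.3 AND 4.4

Let $T=(4+2\alpha)^{1/(1+\alpha)}$ and $g(t)=(1-\alpha)t^{-1-\alpha}$. Define a continuous function $r$ by $r(0)=1$, $r$ linear on $[0,T]$, and $r=g$ on $[T,\infty)$. Let $\Theta\ge T$ be a random variable with
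$$P(\Theta=T)=\frac{1+\alpha}2,\qquad P(\Theta>t)=\frac{1-\alpha}2\Big(\frac Tt\Big)^{1+\alpha}\quad(t\ge T).$$
Direct integration gives $r(t)=E[(1-t/\Theta)_+]$, which is Pólya's representation of a convex correlation function as a mixture of triangles. It also gives
$$\int_0^\infty r=\frac{T(1+\alpha)}{4\alpha},\qquad\frac12\int_0^\infty r^2=E[\Theta^{-\alpha}]=\frac{T(1+\alpha)}{4(1+2\alpha)},\qquad\int_0^Tt\,r(t)\,dt=T^{1-\alpha}. \tag{18}$$
Consequently,
$$\kappa_\alpha=\int_0^\infty\Big(r-\frac{r^2}2\Big)=\frac{E[\Theta^{-\alpha}]}\alpha+\frac12\int_0^\infty r^2. \tag{19}$$

*Proof of Lemma 4.4:* Draw $\Theta$, and cut $\mathbb Z$ into blocks of length $\ell=\lceil L\Theta\rceil$ at a uniformly random offset. Turn each block on independently with probability $\theta$. (In Lemma 2.1, the length and offset are thus drawn afresh in each frame.) This process has $1-\gamma_k=E[(1-k/\ell)_+]$ for $k\ge1$. Since $L\Theta\le\ell\le(L+1)\Theta$,
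$$\sum_{k\ge1}w_k\gamma_k\le E[\Psi(L\Theta)],\qquad\sum_{k\ge1}(1-\gamma_k)^2\le(L+1)\int_0^\infty r^2 .$$
The function $\Psi$ is nonincreasing, so (11) and dominated convergence give $\frac L{M(L)}E[\Psi(L\Theta)]\to E[\Theta^{-\alpha}]/\alpha$. Now apply (19). ∎

*Proof of Lemma 4.3:* Pass to a subsequence along which $F_{L,m}(\gamma)$ converges to its lower limit $F$, which may be assumed finite. With $\mathcal E=\sum_{k\ge1}w_k\gamma_k$, it may also be assumed that $L\mathcal E/M(L)\to e_0<\infty$.

*Step 1: compactness.* Since $d=1$, the number $1$ is an integer combination of finitely many $k$ with $w_k>0$. Evenness and subadditivity then give $\gamma_1\le\text{const}\cdot\mathcal E$.

Let $\Delta(x)=\max_{0\le k\le x}\gamma_k$. For $1\le k\le x$ and $n\ge1$, division with remainder gives $\gamma_n\le(n/k)\gamma_k+\Delta(x)$. Averaging over $k$ with weights $kw_k/M(x)$,
$$\gamma_n\le\frac{n\mathcal E}{M(x)}+\Delta(x). \tag{20}$$
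In particular, $\Delta(x)\le\mathcal E\,p(x)+\Delta(x/2)$, where $p(x)=x/M(x/2)$. By (8), $p(x/2)\le2^{-\alpha/2}p(x)$ for all $x$ beyond some $x_0$. Iterate down to $x_0$, and use $\Delta(x_0)\le x_0\gamma_1$. This gives $\Delta(x)\le\text{const}\cdot\mathcal Ex/M(x)$ for large $x$. Hence
$$\limsup_{L\to\infty}\Delta(\eta L)\le\text{const}\cdot\eta^\alpha\quad\text{for all }\eta>0. \tag{21}$$

Since $|\gamma_j-\gamma_k|\le\gamma_{j-k}$, the Arzelà-Ascoli argument applies to the functions $t\mapsto\gamma_{\lfloor Lt\rfloor}$. Along a further subsequence, they converge locally uniformly to a continuous subadditive function $\Gamma\ge0$ on $[0,\infty)$. By Fatou's lemma,
$$F\ge e_0+\frac12\int_0^\infty(1-\Gamma)_+^2 . \tag{22}$$

*Step 2: the case $\alpha=1$.* Take $n=\lfloor Lt\rfloor$ and $x=\eta L$ in (20). Let $L\to\infty$ and then $\eta\to0$. By (8) and (21), $\Gamma(t)\le e_0t$. So (22) forces $e_0>0$ and gives
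$$F\ge e_0+\frac1{6e_0}\ge\sqrt{2/3}=\kappa_1 .$$

*Step 3: the case $\alpha<1$.* The measure with mass $kw_k/M(L)$ at $k/L$ has distribution function $M(Lt)/M(L)$, which tends to $t^{1-\alpha}$. The integral of $\gamma_{\lfloor Lt\rfloor}/t$ against this measure is $L\mathcal E/M(L)$. Restricting to compact subintervals of $(0,\infty)$ and passing to the limit gives $e_0\ge\int_0^\infty g\Gamma$.

Since $\frac12(1-\Gamma)_+^2\ge r(1-\Gamma)-\frac12r^2$, (19) and (22) give
$$F\ge\kappa_\alpha+\int_0^T(g-r)\Gamma .$$
It remains to show that the last integral is nonnegative.

On $(0,T]$, the function $g-r$ is convex, tends to $\infty$ at $0$, and vanishes at $T$. By (18), $\int_0^Tt\,(g-r)\,dt=0$. So there is a $t_1\in(0,T)$ such that $g-r$ is positive and decreasing on $(0,t_1)$ and nonpositive on $[t_1,T]$.

Let $t_*$ maximize $\Gamma(t)/t$ on $[t_1,T]$, and put $\chi(t)=\Gamma(t)-t\,\Gamma(t_*)/t_*$. Then $\chi$ is subadditive, $\chi(t_*)=0$, and $\chi\le0$ on $[t_1,T]$. Hence
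$$\int_0^T(g-r)\Gamma=\int_0^T(g-r)\chi\ge\int_0^{t_1}(g-r)\chi .$$
On $(0,t_1)$, $g-r$ is a nonnegative mixture of indicators of intervals $(0,y)$ with $y\le t_1$. It is therefore enough to show that $P(y)=\int_0^y\chi$ is nonnegative on $[0,t_*]$.

The pairing used for this is borrowed from the perfect packing of decreasing densities in stochastic bin packing [7, 8]. Given $y\in(0,t_*]$, let $j=\lfloor t_*/y\rfloor$ and $z=t_*/j$, so that $y\le z<2y$. Subadditivity gives $\chi(z)\ge\chi(t_*)/j=0$, and then $\chi(t)+\chi(z-t)\ge0$ for $0\le t\le z$. Integrating over $t\in[z-y,y]$ shows that $P(y)\ge P(z-y)$, where $0\le z-y<y$. Thus the smallest minimizer of the continuous function $P$ on $[0,t_*]$ is $0$, and $P\ge P(0)=0$. ∎

## REFERENCES

[1] V. Sethuraman and B. Hajek, "Low SNR capacity of fading channels with peak and average power constraints," *Proc. IEEE ISIT*, 2006; arXiv:cs/0604049.

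[2] A. Lapidoth and L. Wang, "On the low SNR capacity of peak-limited non-coherent fading channels with memory," arXiv:cs/0604031, 2006.

[3] V. Sethuraman, L. Wang, B. Hajek and A. Lapidoth, "Low SNR capacity of noncoherent fading channels," *IEEE Trans. Inf. Theory*, 2009; arXiv:0712.2872.

[4] W. Zhang and J. N. Laneman, "How good is PSK for peak-limited fading channels in the low-SNR regime?" *IEEE Trans. Inf. Theory*, 2007; arXiv:cs/0508121.

[5] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*. Cambridge University Press, 1987.

[6] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory*, 2003.

[7] N. Karmarkar, "Probabilistic analysis of some bin-packing problems," *Proc. IEEE FOCS*, 1982.

[8] R. Loulou, "Probabilistic behaviour of optimal bin-packing solutions," *Oper. Res. Lett.*, 1984.
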